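\documentclass{amsart}
\usepackage{amssymb}

\title[Homomorphisms of Lie Algebras of Vector Fields]
{Homomorphisms of Lie Algebras of Vector Fields on Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\An}{{\mathbb A}^{n}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\renewcommand{\phi}{\varphi}
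\DeclareMathOperator{\VF}{Vec}
\newcommand{\VFc}{\VF^{c}}
\newcommand{\VFzero}{\VF^{0}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
Let $n\geq 2$. We describe all homomorphisms from the Lie algebras
$\VF(\An)$, $\VFc(\An)$ and $\VFzero(\An)$ to the vector fields of a normal
variety $Y$ of arbitrary dimension. Such a homomorphism determines a morphism
from $Y$ to a symmetric power $S^{k}\An$, and it is built from $k$ commuting
differential operators. We give a normal form for these operators and find
exactly which orders occur in a given dimension. The structure theorem is
proved with any normal affine variety in place of $\An$, up to a summand coming
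from the singular locus and the de Rham cohomology. The theorem of
\name{Kraft} and \name{Regeta} on automorphisms is a special case.
\end{abstract}

\maketitle

\section{Introduction}
Our base field $K$ is algebraically closed and has characteristic zero.
Varieties are irreducible, with the exception of the covering $Y'$ introduced
below. We fix a normal affine variety $X$ of dimension $n\geq2$, with coordinate
ring $A$ and smooth locus $\Xr$, and put $\VF(X):=\Der_{K}(A)$. A \emph{volume
form} is a nowhere vanishing $n$-form $\omega$ on $\Xr$. It defines a divergence
by $L_{\xi}\omega=(\Div\xi)\,\omega$, and hence Lie algebras
$$
\VFzero(X):=\{\xi\mid\Div\xi=0\}\subset\VFc(X):=\{\xi\mid\Div\xi\in K\}\subset\VF(X).
$$
For $X=\An$, \name{Kraft} and \name{Regeta} \cite{KR} showed that all three have
automorphism group $\Aut(\An)$; see also \name{Rudakov} \cite{Ru} and
\name{Bavula} \cite{Ba}. Here we replace automorphisms by arbitrary homomorphisms
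into $\VF(Y)$, where $Y$ is a normal variety, affine or not, of any dimension.

We work with the following Lie algebras $\g$.
\begin{enumerate}
\item[(W)] $\g=\VF(X)$.
\item[(S)] $\g=\VFzero(X)$, where $n\geq3$.
\item[(P)] $\g=A$ with the Poisson bracket $\{f,g\}\,\omega=df\wedge dg$, where $n=2$.
\end{enumerate}
Each $a\in\g$ gives a vector field $\bar a$, namely $\bar a=a$ in the first two
cases and $\bar a=\{a,\cdot\}$ in the third. On a surface one has to use
Hamiltonian functions, already for $X=\A^{2}$ (Example~\ref{nonlocal.exa}). Let
$E\in\VF(X)$ in case (W) and $E\in\VFc(X)$ in the other cases. Then $E$ acts on
$\g$ by
$$
E\cdot a:=[E,a]\ \text{ in (W), (S)},\qquad E\cdot a:=E(a)-(\Div E)\,a\ \text{ in (P)}.
$$
We have $\overline{E\cdot a}=[E,\bar a]$ and $\bar b\cdot a=[b,a]$.

Let $\Omega^{j}$ be the finitely generated $A$-module of $j$-forms on $\Xr$. In
cases (S) and (P) we identify $\g$ with the space of closed forms in $\Omega^{q}$.
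Here $q=n-1$ and $a\mapsto\iota_{a}\omega$ in (S), while $q=2$ and
$a\mapsto a\omega$ in (P). Note that $q\geq 2$. For an ideal $\fa\subset A$ put
$$
\g(\fa):=\fa\,\g\ \text{ in (W)},\qquad \g(\fa):=d(\fa\,\Omega^{q-1})\ \text{ in (S), (P)}.
$$
Let $I$ be the ideal of the singular locus of $X$. We call a homomorphism defined
on $\g$ \emph{residual} if it vanishes on $\g(I^{m})$ for some $m$. If $X$ is
smooth, then $I=A$, so a residual homomorphism is zero in case (W) and factors
through the abelian Lie algebra $H^{q}_{\mathrm{dR}}(X)$ in the other cases. For
$X=\An$ it is always zero.

Write $j^{r}a$ for the $r$-jet of the vector field $a$ in cases (W) and (S), and
for the $(r+1)$-jet of the function $a$ in case (P). These jets span a vector
bundle $\JJ^{r}$ on $\Xr$. Given a morphism $p\colon Z\to\Xr$, a linear map
$\g\to\VF(Z)$ is a \emph{differential operator along $p$} if it has the form
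$a\mapsto\Phi(p^{*}j^{r}a)$ with an $\OO_{Z}$-linear map $\Phi$ from
$p^{*}\JJ^{r}$ to the tangent sheaf of $Z$. The least such $r\geq0$ is its
\emph{order}.

Finally, let $C_{k}\subset(\Xr)^{k}$ be the set of $k$-tuples of distinct points.
For a dominant morphism $\pi\colon Y\to S^{k}X:=X^{k}/S_{k}$ put
$Y':=Y\times_{S^{k}X}C_{k}$. This is a principal $S_{k}$-bundle over a dense open
subset of $Y$, with projections $p_{1},\ldots,p_{k}\colon Y'\to\Xr$. Vector fields
on $Y$ lift uniquely to $Y'$ and are determined by their lifts.

\begin{mthm}
Let $Y$ be a normal variety and $\theta\colon\g\to\VF(Y)$ a homomorphism of Lie
algebras.
\begin{enumerate}
\item[(a)] There are an integer $k\geq0$, a dominant morphism
$\pi\colon Y\to S^{k}X$ and a decomposition
$$
\theta=\theta_{0}+\theta_{1}+\cdots+\theta_{k}\quad\text{on }Y'
$$
into homomorphisms $\theta_{s}\colon\g\to\VF(Y')$ with pairwise commuting images,
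such that $\theta_{0}$ is residual, $\theta_{s}$ is a differential operator along
$p_{s}$ for $s\geq1$, and
$$
dp_{t}(\theta_{s}(a))=\delta_{st}\,\bar a\circ p_{t}\qquad(0\leq s\leq k,\ 1\leq t\leq k).
$$
These data are uniquely determined by $\theta$.
\item[(b)] In cases {\rm(S)} and {\rm(P)}, suppose that $\theta$ comes from a
homomorphism $\theta\colon L\to\VF(Y)$, where $L=\VFzero(X)$ or $\VFc(X)$. Then
$$
dp_{s}(\theta(E))=E\circ p_{s}\quad\text{and}\quad
[\theta(E),\theta_{s}(a)]=\theta_{s}(E\cdot a)
$$
for all $E\in L$, $a\in\g$ and $s\geq1$.
\item[(c)] On each component of $Y'$ the orders $r_{1},\ldots,r_{k}$ of
$\theta_{1},\ldots,\theta_{k}$ satisfy
$$
c(r_{1})+\cdots+c(r_{k})+\varepsilon\leq\dim Y.
$$
In cases {\rm(S)} and {\rm(P)}, $c(r)=n+(n-1)r$ and $\varepsilon=0$. In case
{\rm(W)}, $c(0)=n$ and $c(r)=\min\{n+(n-1)r,\,nr\}$ for $r\geq1$, while
$\varepsilon=1$ if some $r_{s}$ equals $1$ and $\varepsilon=0$ otherwise.
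\item[(d)] Let $X=\An$. Whenever $c(r_{1})+\cdots+c(r_{k})+\varepsilon\leq N$, there
is a homomorphism $\g\to\VF(\A^{N})$ with orders $r_{1},\ldots,r_{k}$.
\end{enumerate}
\end{mthm}

For $X=\An$ we go on to parametrize all families $(\theta_{s})$ by actions of
explicit finite dimensional Lie algebras (Theorem~\ref{normal.thm}). In small
dimensions the answer reads as follows (Corollary~\ref{small.cor}).

\begin{cor*}
Let $L$ be $\VF(\An)$, $\VFc(\An)$ or $\VFzero(\An)$, and let $Y$ be normal with
$\dim Y\leq2n-2$. The injective homomorphisms $L\to\VF(Y)$ are exactly the maps
$$
\xi=\sum_{i}\xi_{i}\partial_{i}\ \longmapsto\
\sum_{i}\xi_{i}(f_{1},\ldots,f_{n})\,D_{i}+(\Div\xi)(f_{1},\ldots,f_{n})\,D_{0},
$$
where $f_{1},\ldots,f_{n}\in\OO(Y)$, and $D_{0},\ldots,D_{n}$ are commuting vector
fields on $Y$ with $D_{i}(f_{j})=\delta_{ij}$.
\end{cor*}

The case $\dim Y=n$ of the Main Theorem implies that every isomorphism between Lie
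algebras of the form $\VF(X)$, $\VFc(X)$, $\VFzero(X)$ is induced by an isomorphism
of the underlying normal affine varieties (Corollary~\ref{iso.cor}). For $\An$
this is the theorem of \cite{KR}.

\begin{rem}
The isomorphism theorem for $\VF(X)$ is due to \name{Grabowski} \cite{Gr} in the
smooth case and to \name{Siebert} \cite{Si} in the normal case. Isomorphisms of
Lie algebras of Cartan type are also treated by \name{Skryabin} \cite{Sk}. For
subalgebras of minimal codimension and endomorphisms of $\VF(\An)$ see
\name{Rudakov} \cite{Ru} and \name{Han} and \name{Su} \cite{HS}. These results
concern the situation $\dim Y=n$.
\end{rem}

\begin{rem}
The shape of the Main Theorem is suggested by differential geometry.
\name{Masuda} \cite{Ma} found the local form of homomorphisms between the Lie
algebras of all $C^{\infty}$ vector fields of two manifolds. \name{Chen} and
\name{Mann} \cite{CM} described the orbits of diffeomorphism groups by jet bundles
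over configuration spaces. For $k=1$ the inequality in (c) corresponds to the
bounds for the order of a natural bundle found by \name{Zajtz} \cite{Za} and, for
unimodular jet groups, by \name{Lubas} and \name{Zajtz} \cite{LZ}. On an algebraic
variety there are no vector fields with small support. We use instead a finiteness
theorem over noetherian rings (Proposition~\ref{finite.prop}), which also shows
that $\pi$ is regular on all of $Y$.
\end{rem}

We close the introduction with a fact that is needed throughout.

\begin{lem}\label{ideal.lem}
The subspaces $\g(I^{m})$ are stable under the operators $a\mapsto E\cdot a$. In
particular, they are ideals of $\g$.
\end{lem}
\begin{proof}
By \name{Seidenberg} \cite{Se}, a derivation of an affine domain preserves the
ideal of the singular locus and the ideals of its irreducible components. Hence
the Lie derivative $L_{E}$ preserves $I^{m}\VF(X)$ and $d(I^{m}\Omega^{q-1})$. In
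case (W) the operator in question is $L_{E}$, and on closed $q$-forms it differs
from $L_{E}$ by a constant.
\end{proof}

\section{Jets and subalgebras}
For a $K$-algebra $B$ and a vector space $V$ we write $V_{B}:=B\otimes_{K}V$.
Brackets and the exterior derivative are extended $B$-linearly. For an ideal
$\fa\subset A_{B}$ we define $\g(\fa)\subset\g_{B}$ by the same formulas as before.

Let $F\supset K$ be a field. We denote by $\fl$ the Lie algebra of the same type as
$\g$ for $\An_{F}$ and $dx_{1}\wedge\cdots\wedge dx_{n}$. It is graded: $\fl_{d}$
consists of the vector fields in $\fl$ with homogeneous coefficients of degree
$d+1$, or in case (P) of the homogeneous polynomials of degree $d+2$.

Let $p\in\Xr(F)$, with maximal ideal $\m_{p}\subset A_{F}$, and choose formal
coordinates $x_{1},\ldots,x_{n}$ at $p$. In cases (S) and (P) we arrange that
$\omega=dx_{1}\wedge\cdots\wedge dx_{n}$; if $\omega$ has coefficient $f$, it
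suffices to replace $x_{1}$ by $\int_{0}^{x_{1}}f\,dx_{1}$. Taylor expansion is
then a homomorphism $\g_{F}\to\prod_{j}\fl_{j}$. Let $\g_{\geq d}(p)$ be the
preimage of $\prod_{j\geq d}\fl_{j}$. It equals $\g_{F}\cap\m_{p}^{d+1}\VF(X)_{F}$,
or $\m_{p}^{d+2}$ in case (P), and $[\g_{F},\g_{\geq d+1}(p)]\subset\g_{\geq d}(p)$.

\begin{lem}\label{jets.lem}
Let $p_{1},\ldots,p_{k}\in\Xr(F)$ be distinct, let $m,r\geq0$, and put
$\kk:=\g(I^{m})$.
\begin{enumerate}
\item[(a)] Taylor expansion at the $p_{s}$ gives a surjection
$\kk_{F}\to(\fl/\fl_{\geq r})^{k}$.
\item[(b)] Its kernel is contained in $\g(I^{m}\m_{p_{1}}^{r}\cdots\m_{p_{k}}^{r})$.
\item[(c)] For $0\neq v\in F^{n}$ the directional derivative
$\partial_{v}\colon\fl_{d+1}\to\fl_{d}$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
The ideals $IA_{F},\m_{p_{1}},\ldots,\m_{p_{k}}$ are pairwise comaximal. In case (W),
(a) and (b) therefore follow from the Chinese Remainder Theorem, and (c) holds
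because $\partial_{v}$ is surjective on polynomials. Now consider (S) and (P).

(a) A closed formal $q$-form at $p_{s}$ can be written as $d\alpha_{s}$. Choose
$\alpha\in I^{m}\Omega^{q-1}_{F}$ which agrees with $\alpha_{s}$ to high order at
each $p_{s}$, and take $d\alpha$.

(b) Let $d\alpha$ be in the kernel, with $\alpha\in I^{m}\Omega_{F}^{q-1}$. At
$p_{s}$ it has a formal primitive $\alpha_{s}$ vanishing to order at least $r$. The
closed form $\alpha-\alpha_{s}$ has degree $q-1\geq1$, so it equals $d\beta_{s}$ for
a formal form $\beta_{s}$. Choose $\beta\in I^{m+1}\Omega_{F}^{q-2}$ with
$\beta\equiv\beta_{s}$ modulo $\m_{p_{s}}^{r+1}$ for all $s$. Then $\alpha-d\beta$ is
a primitive of $d\alpha$ which lies in $I^{m}\Omega^{q-1}_{F}$ and in every
$\m_{p_{s}}^{r}\Omega_{F}^{q-1}$. By comaximality it lies in
$I^{m}\m_{p_{1}}^{r}\cdots\m_{p_{k}}^{r}\Omega_{F}^{q-1}$.

(c) Write a closed homogeneous form as $d\alpha$, and write
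$\alpha=\partial_{v}\alpha'$, with $\alpha$ and $\alpha'$ homogeneous. Then
$d\alpha=\partial_{v}(d\alpha')$.
\end{proof}

By (a), the jets $j^{r}a$ span a space of the same dimension at all points of
$\Xr$. So they do span a subbundle $\JJ^{r}$ of the usual jet bundle, and its
fiber at $p\in\Xr(F)$ is $\g_{F}/\g_{\geq r}(p)\simeq\fl/\fl_{\geq r}$.

We call a submodule of a $B$-module \emph{cofinite} if the quotient is finitely
generated over $B$. The next result is the basis of the paper. The identities used
in cases (W) and (P) are familiar from the isomorphism theorems, cf.\
\cite{Gr,AG}.

\begin{prop}\label{finite.prop}
Let $B$ be a noetherian $K$-algebra and $\h\subset\g_{B}$ a cofinite Lie
$B$-subalgebra. Then $\h\supset\g(I^{m}J)$ for some $m$ and some cofinite ideal
$J\subset A_{B}$.
\end{prop}
\begin{proof}
The submodule $U:=\{a\in\h\mid[a,\g_{B}]\subset\h\}$ is the kernel of the adjoint
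action $\h\to\End_{B}(\g_{B}/\h)$. Since $B$ is noetherian, $U$ is cofinite in
$\g_{B}$. A cofinite submodule of $B[T]$ contains a monic polynomial, because in
the quotient some power of $T$ is a combination of the lower ones. This gives:
\begin{enumerate}
\item[($*$)] For finitely many $B$-linear maps $B[T]\to\g_{B}$ there is a monic
polynomial which is sent into $U$ by all of them.
\end{enumerate}
Fix a finite set $G$ of generators of the algebra $A$. In cases (W) and (S) we will
find, for each $z\in G$, a monic polynomial $u=u(z)$ in $z$ over $B$ with
$\g(I^{m}uA_{B})\subset\h$. The ideal $J$ generated by these elements $u$ is then
as required.

\smallskip
(W) Let $\xi,\eta$ run through a finite set of generators of the $A$-module
$\VF(X)$, and let $y$ run through $G$. By ($*$) we can choose $u$ such that all
$u\xi$ and $yu\xi$ belong to $U$. For every $h\in A_{B}$ we get
$$
uh\,\bigl(\eta(y)\xi+\xi(y)\eta\bigr)=[u\xi,yh\eta]-[yu\xi,h\eta]\in\h.
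$$
The fields $\eta(y)\xi+\xi(y)\eta$ span the tangent space at every smooth point.
Indeed, the expression is bilinear in $\xi$ and $\eta$, and on a pair $(v,v)$ of
tangent vectors it takes the value $2v(y)v$. So the $A$-module generated by these
fields contains $I^{m}\VF(X)$ for some $m$, and the claim follows.

\smallskip
(S) Choose $y_{1},\ldots,y_{n}\in G$ with
$dy_{1}\wedge\cdots\wedge dy_{n}=\Delta\omega\neq0$. Put $y:=y_{1}$ and
$\gamma:=dy_{4}\wedge\cdots\wedge dy_{n}$. For $f\in A_{B}$ define
$\xi_{f},\eta_{f}\in\g_{B}$ by
$$
\iota_{\xi_{f}}\omega=df\wedge dy_{2}\wedge\gamma,\qquad
\iota_{\eta_{f}}\omega=df\wedge dy_{3}\wedge\gamma.
$$
Both satisfy the Leibniz rule in $f$, and so, for $u,h\in A_{B}$,
$$
\xi_{y^{2}u}\wedge\eta_{h}-2\,\xi_{yu}\wedge\eta_{yh}+\xi_{u}\wedge\eta_{y^{2}h}
=-2uh\ \xi_{y}\wedge\eta_{y}.
$$
The bracket of two divergence free fields $\xi,\eta$ corresponds to the closed form
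$d(\iota_{\xi}\iota_{\eta}\omega)$. Moreover $\xi_{y}=\Delta\,\partial/\partial y_{3}$,
so that $\iota_{\xi_{y}}\iota_{\eta_{y}}\omega=-\Delta\,dy_{1}\wedge\gamma$. Therefore
$$
[\xi_{y^{2}u},\eta_{h}]-2[\xi_{yu},\eta_{yh}]+[\xi_{u},\eta_{y^{2}h}]
=d(2uh\,\Delta\,dy_{1}\wedge\gamma).
$$
By ($*$) we can choose $u=u(z)$ with $\xi_{u},\xi_{yu},\xi_{y^{2}u}\in U$ for all
ordered choices of $y_{1},\ldots,y_{n}$. Then the right hand side belongs to $\h$
for every $h$. At each smooth point some $n$ elements of $G$ are local coordinates,
and by reordering them we see that the forms $\Delta\,dy_{1}\wedge\gamma$ span all
$(n-2)$-forms at that point. Thus they generate a module containing
$I^{m}\Omega^{n-2}$ for some $m$, and again the claim follows.

\smallskip
(P) The submodule $R:=\{f\in A_{B}\mid\{f,A_{B}\}\subset\h\}$ contains $U$, and so
it is cofinite. It contains $1$ and is closed under multiplication, because
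$$
\{f_{1}f_{2},h\}=\{f_{1},f_{2}h\}+\{f_{2},f_{1}h\}.
$$
The conductor $J:=\{f\in R\mid fA_{B}\subset R\}$ is an ideal of $A_{B}$. It is
cofinite, being the kernel of $R\to\End_{B}(A_{B}/R)$. For $f\in J$ and $h\in A_{B}$
the form $d(f\,dh)=\{f,h\}\omega$ belongs to $\h$. Since
$A\,dA\supset I^{m}\Omega^{1}$ for some $m$, we get $\g(I^{m}J)\subset\h$.
\end{proof}

\section{Proof of the Main Theorem, part I}
In this section we prove (a) and (b). For any $K$-algebra $B$, a homomorphism
$\theta\colon\g\to\Der_{K}(B)$ extends to a $B$-linear map
$\Theta\colon\g_{B}\to\Der_{K}(B)$. Let derivations of $B$ act on
$\g_{B}=B\otimes\g$ through the first factor. Then
\begin{equation}\label{bracket.eq}
[\Theta(a),\Theta(b)]=\Theta\bigl([a,b]+\Theta(a)b-\Theta(b)a\bigr)
\quad\text{for }a,b\in\g_{B},
\end{equation}
as one checks on pure tensors. In particular, $\ker\Theta$ is a Lie $B$-subalgebra.

Let $F$ be an algebraic closure of $K(Y)$. Derivations of $K(Y)$ extend uniquely to
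$F$, so our $\theta$ gives an $F$-linear map $\Theta\colon\g_{F}\to\Der_{K}(F)$. Its
target has dimension $\dim Y$ over $F$.

\begin{prop}\label{generic.prop}
There are a unique finite set $\{p_{1},\ldots,p_{k}\}\subset\Xr(F)$ and a unique
decomposition $\Theta=\Theta_{0}+\cdots+\Theta_{k}$ into $F$-linear maps such that,
for large $m$ and $r$,
$$
\Theta_{0}(\g(I^{m}))=0,\qquad
\Theta_{s}(\g_{\geq r}(p_{s}))=0\ \text{ and }\ \Theta_{s}\neq0\quad(s\geq1).
$$
For every nonempty affine open $\Spec B\subset Y$ and every $f\in A$, the elements
$f(p_{s})$ are integral over $B$.
\end{prop}
\begin{proof}
For any distinct points $p_{s}\in\Xr(F)$ and any $m,r$, the map
$$
\rho\colon\g_{F}\to(\g/\g(I^{m}))_{F}\oplus\bigoplus_{s}\g_{F}/\g_{\geq r}(p_{s})
$$
is surjective, by Lemma~\ref{jets.lem}(a). Applying this to the union of the point
sets of two decompositions, we obtain the uniqueness.

Let $\Spec B\subset Y$ be a nonempty affine open subset. Since $\Der_{K}(B)$ is a
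finitely generated $B$-module, the kernel of $\g_{B}\to\Der_{K}(B)$ is cofinite. By
Proposition~\ref{finite.prop}, $\Theta$ vanishes on $\g(I^{m}JA_{F})$ for a cofinite
ideal $J\subset A_{B}$. The zero set of $J$ in $X(F)$ is finite. Let
$p_{1},\ldots,p_{k}$ be the zeros lying in $\Xr(F)$. The maximal ideals of the other
zeros contain $I$. So, after increasing $m$, the map $\Theta$ vanishes on
$\g(I^{m}\m_{p_{1}}^{r}\cdots\m_{p_{k}}^{r})$ for some $r$. By
Lemma~\ref{jets.lem}(b) it factors through $\rho$. This gives the decomposition,
once we omit the points with $\Theta_{s}=0$. Finally, evaluation at $p_{s}$ factors
through the finite $B$-algebra $A_{B}/J$, which proves the last assertion.
\end{proof}

Fix $m$ and $r$ as in the proposition, and put $\kk:=\g(I^{m})$ and
$\theta_{s}:=\Theta_{s}|_{\g}$. For $a\in\g$ and $s\geq1$, Lemma~\ref{jets.lem}(a)
provides an element
\begin{equation}\label{approx.eq}
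a^{(s)}\in\kk_{F}\quad\text{with}\quad a^{(s)}-\delta_{st}\,a\in\g_{\geq r+1}(p_{t})
\quad\text{for }t=1,\ldots,k.
\end{equation}
It satisfies $\Theta(a^{(s)})=\theta_{s}(a)$. For $D\in\Der_{K}(F)$ and $p\in X(F)$
we write $dp(D)$ for the tangent vector $f\mapsto D(f(p))$, $f\in A$, at $p$.

\begin{lem}\label{equivariant.lem}
Let $E\in\VF(X)$ in case {\rm(W)} and $E\in\VFc(X)$ otherwise. Assume that
$D\in\Der_{K}(F)$ satisfies $[D,\theta(a)]=\theta(E\cdot a)$ for all $a\in\g$. Then
$$
dp_{s}(D)=E(p_{s})\quad\text{and}\quad[D,\theta_{s}(a)]=\theta_{s}(E\cdot a)
\qquad(s\geq1).
$$
\end{lem}
\begin{proof}
Put $M:=\VF(X)_{F}$, or $M:=A_{F}$ in case (P). The operator
$$
\nabla(c\otimes a):=D(c)\otimes a+c\otimes E\cdot a
$$
on $M$ preserves $\g_{F}$ and $\kk_{F}$ (Lemma~\ref{ideal.lem}). The assumption
gives
$$
[D,\Theta(b)]=\Theta(\nabla b)\quad\text{for all }b\in\g_{F}.
$$
The operator $\nabla$ satisfies the Leibniz rule with respect to the derivation
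$\tilde E:=D\otimes1+1\otimes E$ of $A_{F}$. Hence it maps $\m_{p}^{j+1}M$ into
$\m_{p}^{j}M$ for every point $p$. For $f\in A$, the function $\tilde E(f-f(p_{s}))$
takes the value $v(f)$ at $p_{s}$, where
$$
v:=E(p_{s})-dp_{s}(D).
$$
It follows that $\nabla$ induces the map $\partial_{v}\colon\fl_{d+1}\to\fl_{d}$ on
leading terms at $p_{s}$.

Let $d$ be maximal with $\Theta_{s}(\g_{\geq d}(p_{s}))\neq0$. Then $\Theta_{s}$
induces a non-zero linear map $\sigma\colon\fl_{d}\to\Der_{K}(F)$. Given
$\beta\in\fl_{d+1}$, choose $b\in\kk_{F}\cap\g_{\geq d+1}(p_{s})$ with term $\beta$
in degree $d+1$, such that $b\in\g_{\geq r+1}(p_{t})$ for $t\neq s$. Then
$\Theta(b)=0$, and therefore
$$
0=\Theta(\nabla b)=\Theta_{s}(\nabla b)=\sigma(\partial_{v}\beta).
$$
By Lemma~\ref{jets.lem}(c) this forces $v=0$, which is the first claim.

By \eqref{approx.eq} we have $\nabla a^{(s)}\in\kk_{F}$ and
$\nabla a^{(s)}-\delta_{st}\,E\cdot a\in\g_{\geq r}(p_{t})$ for all $t$. Hence
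$[D,\theta_{s}(a)]=\Theta(\nabla a^{(s)})=\theta_{s}(E\cdot a)$.
\end{proof}

\begin{lem}\label{commute.lem}
For $a,b\in\g$ and $0\leq s,t\leq k$ we have
$[\theta_{s}(a),\theta_{t}(b)]=\delta_{st}\,\theta_{s}([a,b])$. If $t\geq1$, then
also $dp_{t}(\theta_{s}(a))=\delta_{st}\,\bar a(p_{t})$.
\end{lem}
\begin{proof}
Lemma~\ref{equivariant.lem}, applied to $E=\bar a$ and $D=\theta(a)$, gives
\begin{equation}\label{total.eq}
dp_{t}(\theta(a))=\bar a(p_{t}),\qquad
[\theta(a),\theta_{t}(b)]=\theta_{t}([a,b])\qquad(t\geq1).
\end{equation}
First let $s,t\geq1$. The first equation extends $F$-linearly to $\g_{F}$, and for
$a^{(s)}$ it becomes $dp_{t}(\theta_{s}(a))=\delta_{st}\bar a(p_{t})$. A derivation
$D$ of $F$ annihilates $a\in\g$, preserves $\kk_{F}$ and lowers orders of vanishing
by at most one. So \eqref{approx.eq} shows that
$$
Da^{(s)}\in\kk_{F}\cap\bigcap_{l}\g_{\geq r}(p_{l})\subset\ker\Theta.
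$$
Now \eqref{bracket.eq} gives
$[\theta_{s}(a),\theta_{t}(b)]=\Theta([a^{(s)},b^{(t)}])$. The element
$[a^{(s)},b^{(t)}]$ lies in $\kk_{F}$ and is congruent to
$\delta_{sl}\delta_{tl}[a,b]$ modulo $\g_{\geq r}(p_{l})$. Its image is therefore
$\delta_{st}\theta_{s}([a,b])$.

Subtracting these relations from \eqref{total.eq}, we get the claims for $s=0$ and
$t\geq1$. The case $s=t=0$ then follows by expanding
$[\theta(a),\theta(b)]=\theta([a,b])$.
\end{proof}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
The map $\Theta$ is equivariant for the Galois group of $F/K(Y)$. By the uniqueness
in Proposition~\ref{generic.prop}, this group permutes the $p_{s}$. So the value of
a symmetric regular function on $X^{k}$ at $(p_{1},\ldots,p_{k})$ lies in $K(Y)$. It
is integral over the coordinate ring of every nonempty affine open subset of $Y$,
and hence it is regular, since $Y$ is normal. This defines a morphism
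$\pi\colon Y\to S^{k}X$. By Lemmas~\ref{commute.lem} and~\ref{jets.lem}(a) the map
$$
(dp_{1},\ldots,dp_{k})\colon\Der_{K}(F)\to\bigoplus_{s}T_{p_{s}}X
$$
is surjective. Thus $(p_{1},\ldots,p_{k})$ lies over the generic point of $X^{k}$,
and $\pi$ is dominant.

Let $\Spec B'$ be a nonempty affine open subset of a component of $Y'$, and embed
its function field into $F$ over $K(Y)$. The $k$ projections then become the points
$p_{s}$ in some order, and we number these accordingly. The map
$$
\rho'\colon\g_{B'}\to(\g/\kk)_{B'}\oplus\bigoplus_{s}\Gamma(\Spec B',p_{s}^{*}\JJ^{r})
$$
is surjective. Indeed, $\kk_{B'}$ maps onto the sum over $s$, by
Lemma~\ref{jets.lem}(a) at the closed points and \name{Nakayama}'s Lemma. The map
$\g_{B'}\to\Der_{K}(B')$ defined by $\theta$ vanishes on $\ker\rho'$, because this
holds in $\Der_{K}(F)\supset\Der_{K}(B')$. So it factors through $\rho'$, and its
components are the maps $\theta_{s}$ constructed above.

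Hence the $\theta_{s}$ are regular on $Y'$, the map $\theta_{0}$ is residual, and the
others are differential operators along the $p_{s}$. The identities in (a) and (b)
hold by Lemmas~\ref{commute.lem} and~\ref{equivariant.lem}. Conversely, any data as
in (a) give, on each component of $Y'$, a decomposition as in
Proposition~\ref{generic.prop}. So they are unique.
\end{proof}

\begin{rem}
The passage from $Y$ to $Y'$ is necessary. For $Y=S^{k}X$ with the natural action
the summands are permuted by the covering group. For the blow-up of the diagonal in
$\An\times\An$ the diagonal action is regular, but $\theta_{1}$ and $\theta_{2}$
have poles along the exceptional divisor.
\end{rem}

\begin{exa}
If $Y$ is not normal, then $\pi$ need not be regular. Let
$R=\bigoplus_{j}R_{j}$ be the coordinate ring of the tangent bundle of $\An$, graded
by the degree along the fibers. The subalgebra
$$
B:=\{f+df\mid f\in R_{0}\}\oplus R_{\geq2}
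$$
is stable under the natural action of $\VF(\An)$. As a $B$-module, $R$ is generated
by $1,dx_{1},\ldots,dx_{n}$. So $B$ is finitely generated, with normalization $R$.
Here $k=1$ and $\pi$ is the bundle projection, but $x_{i}\notin B$.
\end{exa}

\section{\'Etale morphisms and isomorphisms}
In this section $L(X)$ stands for any one of $\VF(X)$, $\VFc(X)$ and $\VFzero(X)$.

\begin{prop}\label{etale.prop}
Let $Y$ be a normal variety with $\dim Y\leq n$, and let
$\theta\colon L(X)\to\VF(Y)$ be an injective homomorphism. Then $\dim Y=n$, and
there is a unique dominant morphism $p\colon Y\to X$ with
$dp(\theta(\xi))=\xi\circ p$ for all $\xi\in L(X)$. It is \'etale over $\Xr$.
\end{prop}
\begin{proof}
Apply part (a) of the Main Theorem to the composition $\g\to L(X)\to\VF(Y)$. Here
$\g$ is of type (W) if $L(X)=\VF(X)$, and of type (S) or (P) otherwise. By
Lemma~\ref{jets.lem}(a) the image of $\g(I^{m})$ in $L(X)$ is non-zero, so
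$k\geq1$. Since $\pi$ is dominant, we get $k=1$ and $\dim Y=n$. By (a) and (b), the
morphism $p:=\pi$ satisfies the required equation on a dense open set, hence
everywhere.

For any such $p$, the differential is bijective at the generic point. Viewing $p$
as an element of $\Xr(F)$, we get $\ker\Theta=\{a\in\g_{F}\mid\bar a(p)=0\}$. By
Lemma~\ref{jets.lem}(a) this determines $p$.

Suppose that $Z$ is a component of the singular locus of $p^{-1}(\Xr)$. The fields
$\theta(\xi)$ are tangent to $Z$ \cite{Se}. So the differential of $p|_{Z}$ is
surjective at the smooth points of $Z$, although $\dim Z<n$. This contradiction
shows that $p^{-1}(\Xr)$ is smooth. As $dp$ is surjective there, $p$ is \'etale over
$\Xr$.
\end{proof}

\begin{cor}\label{iso.cor}
Let $X$ and $Y$ be normal affine varieties of dimension at least two. Every
isomorphism of Lie algebras $L(X)\to L(Y)$, where the types on the two sides may be
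chosen independently, is induced by a unique isomorphism $Y\to X$.
\end{cor}
\begin{proof}
The proposition, applied to the isomorphism and to its inverse, gives
$\dim X=\dim Y$ and dominant morphisms $p\colon Y\to X$ and $p'\colon X\to Y$. The
compositions $p\circ p'$ and $p'\circ p$ belong to the identity maps of $L(X)$ and
$L(Y)$. By uniqueness they are the identity.
\end{proof}

\begin{cor}
The injective endomorphisms of $L(\An)$ are exactly the pull-backs $\phi^{*}$ by
\'etale morphisms $\phi\colon\An\to\An$, and $\phi^{*}$ is surjective if and only if
$\phi\in\Aut(\An)$.
\end{cor}
\begin{proof}
Pull-back by an \'etale $\phi$ is injective. It preserves $\VFc(\An)$ and
$\VFzero(\An)$, because $\phi^{*}\omega\in K^{*}\omega$. The rest follows from the
two results above.
\end{proof}

\begin{rem}
For each of the three Lie algebras, the Jacobian Conjecture in dimension $n$ is
thus equivalent to the surjectivity of all injective endomorphisms. For $\VF(\An)$
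this is known, see \name{Kulikov} \cite{Ku} and \cite{HS}. By the counterexample of
\name{Alp\"oge} (see \cite{Ga}), all three have injective endomorphisms which are
not surjective as soon as $n\geq3$. We make no claim about the conjecture for $n=2$.
\end{rem}

\section{Proof of the Main Theorem, part II}
It remains to prove (c) and (d). For a linear form $\mu$ on a Lie algebra put
$B_{\mu}(a,b):=\mu([a,b])$. A subalgebra on which $\mu$ vanishes is isotropic for
this alternating form, so its codimension is at least $\frac12\rk B_{\mu}$. We first
estimate this rank for the Lie algebra $\fl$ over the algebraically closed field
$F$. We write $[t^{j}]$ for the coefficient of $t^{j}$, and $\partial_{i}$ for
$\partial/\partial x_{i}$.

\begin{lem}\label{rank.lem}
Let $r\geq0$, and let $\mu$ be a linear form on $\fl$ which vanishes on
$\fl_{\geq r}$ but not on $\fl_{r-1}$.
\begin{enumerate}
\item[(a)] If $\mu(a)\neq0$ for some $a\in\fl_{r-1}$ with $\Div\bar a=0$, then
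$\rk B_{\mu}\geq2(n+(n-1)r)$.
\item[(b)] Otherwise we are in case {\rm(W)} with $r\geq1$, and $\rk B_{\mu}\geq2nr$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $B_{\mu}$ lives on the finite dimensional space $\fl/\fl_{\geq r+1}$. Its
rank does not change under automorphisms of $\fl$ or rescaling of $\mu$, and it
cannot increase in a limit. Using the automorphisms given by the grading, we may
therefore assume that $\mu$ vanishes on $\fl_{d}$ for all $d\neq r-1$.

(a) Restricting $\mu$ in case (W), and dividing by the constants in case (P), we may
assume that $\fl=\VFzero(\An_{F})$. Then $\fl_{r-1}$ is a simple $\SL_{n}$-module,
by \name{Pieri}'s formula \cite[Chap.~9]{Pr}. The closure of the orbit of $F\mu$ in
the projective space of $\fl_{r-1}^{*}$ contains the unique closed orbit. So we may
replace $\mu$ by
$$
\mu\Bigl(\sum_{i}a_{i}\partial_{i}\Bigr):=[t^{r}]\,a_{1}(0,\ldots,0,t),
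$$
whose line is fixed by the parabolic subgroup stabilizing the flag
$Fe_{n}\subset\{x_{1}=0\}$. Consider the divergence free fields
$$
a=\sum_{j=1}^{n}u_{j}(x_{n})\,\partial_{j}
+\Bigl(\sum_{1<j<n}x_{j}w_{j}(x_{n})-x_{1}u_{n}'(x_{n})\Bigr)\partial_{1},
$$
where the $u_{j},w_{j}\in F[t]$ are arbitrary. For two such fields we find
$$
B_{\mu}(a,\tilde a)=[t^{r}]\Bigl(\sum_{1<j<n}(u_{j}\tilde w_{j}-\tilde u_{j}w_{j})
+(u_{n}\tilde u_{1}-\tilde u_{n}u_{1})'\Bigr).
$$
This form has rank $2(n-2)(r+1)+2(r+2)=2(n+(n-1)r)$.

(b) Now $\mu$ is the composition of $\Div$ with a non-zero linear form on the simple
module of homogeneous polynomials of degree $r-1$. As before we may assume that
$\mu(a)=[t^{r-1}](\Div a)(0,\ldots,0,t)$. Let $u_{j}$ and $w_{j}$ be the
restrictions of $a_{j}$ and $\partial_{j}\Div a$ to the $x_{n}$-axis. From
$\Div[a,\tilde a]=a(\Div\tilde a)-\tilde a(\Div a)$ we get
$$
B_{\mu}(a,\tilde a)=[t^{r-1}]\sum_{j=1}^{n}(u_{j}\tilde w_{j}-\tilde u_{j}w_{j}).
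$$
The $2n$ polynomials $u_{j},w_{j}$ can be prescribed independently: adding a field
$x_{1}f\partial_{1}$ leaves the $u_{j}$ unchanged, and it changes the divergence by
an arbitrary polynomial. Hence the rank is $2nr$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We keep the notation of Section~3. The order $r_{s}$ is the least $j\geq0$ with
$\Theta_{s}(\g_{\geq j}(p_{s}))=0$. We have
$\Theta_{s}(\g_{\geq r_{s}-1}(p_{s}))\neq0$; for $r_{s}=0$ this follows from
Lemma~\ref{commute.lem}. Choose a linear form $\alpha$ on $\Der_{K}(F)$ which
vanishes on none of these $k$ subspaces. Let $\lambda$ be the restriction of
$\alpha\circ\Theta$ to $\kk_{F}$, and let $\lambda_{s}$ be the linear form on $\fl$
given by $\alpha\circ\Theta_{s}$. By Lemma~\ref{jets.lem}(a), $B_{\lambda}$ is the
pull-back of the orthogonal sum of the $B_{\lambda_{s}}$ under a surjective map. The
form $\lambda$ vanishes on the subalgebra $\h:=\kk_{F}\cap\ker\Theta$ of $\kk_{F}$.
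So Lemma~\ref{rank.lem} gives
\begin{equation}\label{chain.eq}
2\sum_{s}c(r_{s})\leq\sum_{s}\rk B_{\lambda_{s}}=\rk B_{\lambda}
\leq2\codim\h\leq2\dim Y.
\end{equation}

It remains to exclude that, in case (W), some $r_{s}$ equals $1$ and equality holds
throughout \eqref{chain.eq}. If so, $\h$ is maximal isotropic, and hence contains
the radical of $B_{\lambda}$. Moreover $\rk B_{\lambda_{s}}=2n<2(2n-1)$, so that
Lemma~\ref{rank.lem}(a) does not apply to $\lambda_{s}$. This means that
$$
\lambda_{s}(a)=\beta(a(0))+\kappa\,(\Div a)(0)
$$
with a linear form $\beta$ on $F^{n}$ and a scalar $\kappa\neq0$. Let $a$ be the
linear vector field given by a projection of $F^{n}$ onto a line in $\ker\beta$.
Then $\lambda_{s}([a,\fl])=0$ and $\lambda_{s}(a)=\kappa$. Take an element of
$\kk_{F}$ which agrees to high order with $a$ at $p_{s}$ and with $0$ at the other
points. It lies in the radical of $B_{\lambda}$, hence in $\h$. But $\lambda$ takes
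the value $\kappa$ on it, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
We use three actions of $\VF(\An)$ on affine spaces. Write
$\xi=\sum_{i}\xi_{i}\partial_{i}$.

(i) Let $r\geq0$. The $r$-jets of curves $x_{j}=y_{j}(x_{n})$, $j<n$, form an affine
space of dimension $n+(n-1)r$, with coordinates $x_{n}$ and $y_{j}^{(l)}$ for
$0\leq l\leq r$. \name{Lie}'s prolongation is a homomorphism $\theta$ into its
vector fields, see \cite[Section~2.3]{Ol}. If $d/dx_{n}$ denotes the total
derivative, it is given by $\theta(\xi)x_{n}=\xi_{n}$,
$\theta(\xi)y_{j}^{(0)}=\xi_{j}$ and
$$
\theta(\xi)y_{j}^{(l+1)}=\frac{d}{dx_{n}}\bigl(\theta(\xi)y_{j}^{(l)}\bigr)
-y_{j}^{(l+1)}\frac{d\xi_{n}}{dx_{n}}.
$$
These formulas are polynomial, and $\theta$ has order at most $r$ along the
projection to $\An$. Since $\theta(x_{n}^{r}\partial_{1})y_{1}^{(r)}=r!$, the order
is exactly $r$, and this remains true for the induced actions in cases (S) and (P).

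(ii) Let $r\geq2$, and let $R$ be the polynomial ring in $u$ and in the $nr$
coefficients of $\gamma_{i}(t)=\sum_{l<r}\gamma_{il}t^{l}$, $1\leq i\leq n$. Define
derivations of $R$ by
$$
\theta(\xi)\gamma_{il}:=[t^{l}]\,\xi_{i}(\gamma(t)),\qquad
\theta(\xi)u:=[t^{r-1}]\,(\Div\xi)(\gamma(t)).
$$
Then $\theta(\xi)f(\gamma(t))\equiv(\xi f)(\gamma(t))$ modulo $t^{r}$ for every
polynomial $f$. Together with the formula for the divergence of a bracket, this
shows that $\theta$ is a homomorphism. Give $\gamma_{il}$ the weight $l$ and $u$ the
weight $r-1$. The $\theta(\xi)$ preserve weights. So they act on the part of weight
zero of $R[\gamma_{n1}^{-1}]$, which is a polynomial ring in $nr$ variables. This
action has order at most $r$ along $\gamma(0)$. For
$\xi=x_{1}x_{n}^{r-1}\partial_{1}$ the function $\theta(\xi)(u/\gamma_{n1}^{r-1})$
takes the value $1$ at the point $\gamma=(0,\ldots,0,t)$, $u=0$. Hence the order is
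exactly $r$.

(iii) On $(\An)^{j}\times\A^{1}$, with last coordinate $u$, let $\theta_{s}(\xi)$ be
the field $\xi$ on the $s$th factor plus $(\Div\xi)(p_{s})\,\partial_{u}$. These are
$j$ commuting homomorphisms of order $1$, in dimension $nj+1$.

In cases (S) and (P) take the product of the spaces (i) for $r_{1},\ldots,r_{k}$. In
case (W) use one copy of (iii) for all $r_{s}$ equal to $1$, use (i) for $r_{s}=0$,
and use the smaller of (i) and (ii) for $r_{s}\geq2$. The product has dimension
$\sum_{s}c(r_{s})+\varepsilon$. By the uniqueness in (a), the diagonal action on it
has the prescribed orders. Finally, multiply by an affine space with trivial action.
\end{proof}

\section{The case of affine $n$-space}
From now on $X=\An$, so that $\theta_{0}=0$ and $\g$ is graded. We write
$a=a_{-}+a_{+}$ according to the decomposition of $\g$ into the subalgebras
$\g_{<0}$ and $\g_{\geq0}$. The first of these consists of the translations, or in
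case (P) it is the Heisenberg algebra $\langle1,x_{1},x_{2}\rangle$. For a morphism
$p\colon Z\to\An$ let $a_{p}:=a(x+p)\in\OO(Z)\otimes\g$ be the Taylor expansion of
$a$ at $p$. A linear map $\g\to\VF(Z)$ is extended $\OO(Z)$-linearly to
$\OO(Z)\otimes\g$. The substitution in the next theorem has a counterpart in the
theory of modules over $\VF(\An)$, cf.\ \cite{BIN}.

\begin{thm}\label{normal.thm}
Let $(p_{1},\ldots,p_{k})\colon Y'\to C_{k}$ be a morphism. The formula
$$
\theta_{s}(a)=\eta_{s}(a_{p_{s}})
$$
gives a bijection between the families $(\theta_{1},\ldots,\theta_{k})$ as in part
{\rm(a)} of the Main Theorem and the families of linear maps
$\eta_{s}\colon\g\to\VF(Y')$ which vanish in large degrees and satisfy
$$
dp_{t}(\eta_{s}(a))=\delta_{st}\,\bar a(0),\qquad
[\eta_{s}(a),\eta_{t}(b)]=\delta_{st}\,\eta_{s}\bigl([a_{+},b_{+}]-[a_{-},b_{-}]\bigr).
$$
In case {\rm(P)}, $\theta=\sum_{s}\theta_{s}$ factors through $\VFzero(\A^{2})$ if
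and only if $\sum_{s}\eta_{s}(1)=0$. The extensions of
$\theta\colon\VFzero(\An)\to\VF(Y')$ to $\VFc(\An)$ correspond to the vector fields
$D$ on $Y'$ with
$$
dp_{s}(D)=p_{s}\quad\text{and}\quad[D,\eta_{s}(a)]=j\,\eta_{s}(a)
\quad\text{for all $s$, all $j$ and all }a\in\g_{j}.
$$
\end{thm}

In other words, $(\eta_{1},\ldots,\eta_{k})$ is an action of the finite dimensional
Lie algebra $(\g_{<0}^{\mathrm{op}}\times\g_{\geq0}/\g_{\geq r})^{k}$, for some $r$.
The factors $\g_{<0}^{\mathrm{op}}$ lift the translations of $(\An)^{k}$, and the
other factors act along the fibers.

\begin{proof}
Taylor expansion trivializes $\JJ^{r}$. So the differential operators along $p_{s}$
are exactly the maps $a\mapsto\eta_{s}(a_{p_{s}})$ with $\eta_{s}$ vanishing in large
degrees. The map $a\mapsto a_{p_{s}}$ extends to an $\OO(Y')$-linear automorphism of
the Lie algebra $\OO(Y')\otimes\g$. Hence $\eta_{s}$ is unique, and the conditions on
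$dp_{t}(\theta_{s}(a))$ and on $dp_{t}(\eta_{s}(a))$ are equivalent.

Assume that they hold. Let $\Gamma_{st}$ be the $\OO(Y')$-bilinear extension of
$(a,b)\mapsto[\eta_{s}(a),\eta_{t}(b)]$, and put $a':=a_{p_{s}}$ and $b':=b_{p_{t}}$.
The field $\theta_{s}(a)$, applied to the coefficients of $b'$, gives
$\delta_{st}\sum_{i}\bar a_{i}(p_{s})\,\partial_{i}b'=\delta_{st}[a'_{-},b']$.
Therefore
$$
[\theta_{s}(a),\theta_{t}(b)]
=\Gamma_{st}(a',b')+\delta_{st}\,\eta_{s}\bigl([a'_{-},b']+[a',b'_{-}]\bigr).
$$
This equals $\delta_{st}\theta_{s}([a,b])=\delta_{st}\eta_{s}([a',b'])$ if and only if
$$
\Gamma_{st}(a',b')=\delta_{st}\,\eta_{s}\bigl([a'_{+},b'_{+}]-[a'_{-},b'_{-}]\bigr).
$$
Both sides are $\OO(Y')$-bilinear. The elements $a'$ span $\OO(Y')\otimes\g$, and so
do the elements $b'$. This proves the first claim. The second holds because the
constants form the kernel of the surjection $\g\to\VFzero(\A^{2})$.

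Let $E$ be the Euler field, so that $\VFc(\An)=\VFzero(\An)\oplus KE$ and
$E\cdot a=ja$ for $a\in\g_{j}$. An extension of $\theta$ is given by a field
$D=\theta(E)$ with $[D,\theta(a)]=\theta(E\cdot a)$. By Lemma~\ref{equivariant.lem}
this is equivalent to $dp_{s}(D)=p_{s}$ and $[D,\theta_{s}(a)]=\theta_{s}(E\cdot a)$
for all $s$. If $dp_{s}(D)=p_{s}$, then
$(E\cdot a)_{p_{s}}=E\cdot a_{p_{s}}+Da_{p_{s}}$. So the last condition becomes
$[D,\eta_{s}(a)]=\eta_{s}(E\cdot a)$.
\end{proof}

\begin{rem}
Let $Y'$ be the covering attached to a dominant morphism $\pi\colon Y\to S^{k}\An$.
If $S_{k}$ permutes the $\eta_{s}$ as it permutes the $p_{s}$, then $\theta$ descends
to the open subset $Y'/S_{k}$ of $Y$. By the Main Theorem, the homomorphisms
$\g\to\VF(Y)$ are exactly those maps obtained in this way which have no poles on
$Y$. For $k=1$ we have $Y'=Y$, and this condition is empty.
\end{rem}

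\begin{cor}\label{small.cor}
The corollary stated in the introduction holds.
\end{cor}
\begin{proof}
Let $\theta\colon L\to\VF(Y)$ be injective. Then $k\geq1$, and $kn\leq2n-2$ gives
$k=1$. So $Y'=Y$ and $\theta(a)=\eta(a_{p})$ with $p=(f_{1},\ldots,f_{n})$. By part
(c) of the Main Theorem the restriction of $\theta$ to $\VFzero(\An)$ has order $0$,
and in case (P) we have $\eta(1)=0$. With $D_{i}:=\theta(\partial_{i})$ this proves
the formula on $\VFzero(\An)$, where we may take $D_{0}=0$.

For $L=\VFc(\An)$ put $D_{0}:=\frac1n(\theta(E)-\sum_{i}f_{i}D_{i})$, where $E$ is the
Euler field. By Theorem~\ref{normal.thm} this field annihilates the $f_{j}$ and
commutes with the $D_{i}$.

For $L=\VF(\An)$ the map $\eta$ is a homomorphism on $\g_{\geq0}$. By the uniqueness
in the Main Theorem and the first paragraph, it vanishes on
$\mathfrak{sl}_{n}\subset\g_{0}$. For $j\geq1$ the module $\g_{j}$ has no non-zero
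$\mathfrak{sl}_{n}$-invariants, so $\g_{j}=[\mathfrak{sl}_{n},\g_{j}]$ lies in the
kernel as well. Hence $\eta(a_{+})=(\Div a)(0)\,D_{0}$ for a vector field $D_{0}$,
and Theorem~\ref{normal.thm} gives the stated relations.

Conversely, by the same theorem each of the listed maps is a homomorphism. It is
injective, because $D_{i}(f_{j})=\delta_{ij}$ implies that the $f_{j}$ are
algebraically independent.
\end{proof}

For $n\geq3$ the Main Theorem shows that every action of $\VFzero(\An)$ depends, on
$Y'$, only on jets of vector fields at finitely many points. In the plane this is
false.

\begin{exa}\label{nonlocal.exa}
Let $Y=\A^{2}\times\A^{2}\times\A^{1}$, with coordinates $p_{s}=(p_{s1},p_{s2})$ for
$s=1,2$ and $u$. Put $z_{1}:=\partial_{u}$ and $z_{2}:=-\partial_{u}$, and define
$$
\eta_{s}(1):=z_{s},\quad\eta_{s}(x_{1}):=\partial_{p_{s2}}-p_{s1}z_{s},\quad
\eta_{s}(x_{2}):=-\partial_{p_{s1}},\quad\eta_{s}(\g_{\geq0}):=0.
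$$
The relations of Theorem~\ref{normal.thm} hold, and $z_{1}+z_{2}=0$. So we obtain a
homomorphism $\theta\colon\VFzero(\A^{2})\to\VF(\A^{5})$, namely
$$
\theta(\bar f)=\bigl(\bar f(p_{1}),\ \bar f(p_{2}),\ g(p_{1})-g(p_{2})\bigr),
\qquad g:=f-x_{1}\partial_{1}f.
$$
It is the difference of two copies of the classical prequantization action. Let
$y\in Y$ with $p_{1}(y)\neq p_{2}(y)$, and let $\Sigma\subset\A^{2}$ be a finite set
containing these two points. Choose $f$ which agrees to high order with $1$ at
$p_{1}(y)$ and with $0$ at the other points of $\Sigma$. Then $\bar f$ vanishes to
high order on $\Sigma$, but $\theta(\bar f)_{y}=\partial_{u}$.

Five is the least dimension in which this can happen on $Y'$. Indeed, it requires
$\eta_{s}(1)\neq0$ for some $s$, and then $k\geq2$ because $\sum_{s}\eta_{s}(1)=0$.
The field $\eta_{s}(1)$ is tangent to the fibers of the dominant morphism
$Y'\to(\A^{2})^{k}$, so $\dim Y\geq2k+1\geq5$.
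\end{exa}

\end{document}
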